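\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\A{{\mathbb A}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\H{\mathcal{H}}
\def\O{\mathcal{O}}
\def\mm{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lc}{lc}

\begin{document}

\title[Log canonical thresholds by differentiation]
{Bounds for log canonical thresholds by differentiation,
with an application to birational rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $V$ be a proper closed subscheme of a smooth variety $X$, over an
algebraically closed field $\Bbbk$ of characteristic zero. In \cite{DEM1},
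de Fernex, Ein and Musta\c{t}\u{a} showed how the log canonical threshold
$\lc(X,V)$ changes when $V$ is projected onto a divisor, and they applied this
to the birational rigidity of Fano hypersurfaces. The purpose of this paper is
to derive both the bound and its application from one elementary fact:
differentiating a polynomial lowers its order along a divisor by a controlled
amount.

In the first two sections we prove their projection theorem. Its more precise
form, which keeps track of centers, is Theorem~\ref{proj} below.

\begin{thm}\label{proj-intro}
Let $f:X\to Y$ be a smooth proper morphism onto a smooth variety, of relative
dimension $k-1$. If $V\subset X$ is Cohen-Macaulay, of pure codimension $k$, and
finite over $Y$, then
$$
\lc(Y,f_*[V])\le \frac{k!}{k^k}\,\lc(X,V)^k,
$$
with strict inequality when $k\ge2$. For a locally complete intersection $V$,
one also has $\lc(Y,f_*[V])\le\lc(X,V)^k/k^k$.
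\end{thm}

The proof in \cite{DEM1} reduces by intersection theory to an inequality for
fractional ideals, which extends results of \cite{Co2} and \cite{DEM2}. That
inequality in turn needs a cyclic cover, a degeneration to monomial ideals, the
Restriction Theorem for multiplier ideals, and the description of log terminal
monomial pairs.

We use none of these. Given a divisorial valuation $v$ and coordinates $x_i$,
we split the log discrepancy of $v$ into a sum of weights $a_i$, such that
differentiating a polynomial in $x_1,\dots,x_i$ with respect to $x_i$ lowers
$v$ by at most $a_i$. The order of a polynomial is then at most the weight of
its leading term. The theorem follows by counting monomials.

In the third section we turn to rigidity. The statement in \cite{DEM1} is
limited to $4\le N\le12$, but our argument has no need for an upper bound.

\begin{thm}\label{rigid-intro}
For every $N\ge4$, every smooth hypersurface of degree $N$ in $\P^N$ is
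birationally superrigid.
\end{thm}

In this generality the theorem is due to de Fernex \cite{dF}. The simplest
earlier proof known to us is that of Zhuang \cite{Zh}, as presented by Koll\'ar
\cite{Ko2}. It starts, as we do, from the Noether-Fano inequality and
Pukhlikov's bound for multiplicities. It continues with inversion of
adjunction, Corti's inequality, Nadel vanishing and a bound for the colength of
a multiplier ideal. This gives the theorem for $N\ge6$, and the lower cases need
other arguments. Here we project the intersection of two members of a linear
system onto a hypersurface, differentiate the equation of that hypersurface,
and apply B\'ezout's theorem. This handles all $N\ge4$ together, with no
vanishing theorem and no inversion of adjunction. The separate theorem of
\cite{DEM1} on affine cones, proved there with jet schemes, is no longer needed
for rigidity, and we do not reprove it.

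Several of our ingredients have precedents. The restriction of the valuation to
$K(Y)$ and the passage to powers of an ideal are taken from \cite{DEM1}. The use
of general projections for rigidity goes back to Pukhlikov \cite{Pu2}. The order
of a differential form in a logarithmic basis is a known invariant (see
\cite{Te} and \cite{XZG}). Combining derivatives with B\'ezout's theorem is
familiar from Faltings' Product Theorem \cite{Fa}. Recently Baily \cite{Ba} gave
an inductive proof of the Demailly-Pham refinement of \cite{DEM2}, by
restricting valuation ideals to hyperplanes. In \cite[\S1.2]{Ba} he also
describes a preprint of Pham, known to us only through that description, which
uses pluripotential theory to study a valuation along the flag
${\mathbb C}[x_1]\subset{\mathbb C}[x_1,x_2]\subset\cdots$. Our weights are
attached to the same kind of flag.

\section{Log discrepancies under projections}

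Let $X$ be a smooth variety of dimension $n$. A prime divisor over $X$ is a
prime divisor $E$ on a smooth variety $W$, proper and birational over $X$. Its
center is its image in $X$, and its log discrepancy is
$A_X(E)=1+\ord_E(K_{W/X})$. We write $v=\ord_E$, and denote by $(\O_v,\mm_v)$ the
valuation ring. For a subscheme $V\subset X$, the number $v(V)$ is defined by
$I_V\cdot\O_v=\mm_v^{v(V)}$. A subvariety is a center of non log terminality
(resp.\ non log canonicity) for $(X,c\cdot V)$ if it is the center of some $E$
with $A_X(E)\le c\,v(V)$ (resp.\ $A_X(E)<c\,v(V)$).

The following is Theorem~1.1 of \cite{DEM1}. For $c=\lc(X,V)$ it gives
Theorem~\ref{proj-intro}.

\begin{thm}\label{proj}
Let $f:X\to Y$ and $V$ be as in Theorem~\ref{proj-intro}, let $c>0$, and let $C$
be a center of non log terminality for $(X,c\cdot V)$. Put $\delta=k!$. Then
$f(C)$ is a center of non log terminality for
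$$
\Big(Y,\ \frac{\delta c^k}{k^k}\cdot f_*[V]\Big),
$$
and a center of non log canonicity if $k\ge2$. When $V$ is a locally complete
intersection (l.c.i.), the assertion on non log terminality holds also with
$\delta=1$.
\end{thm}

Before the proof, we extend $v$ to rational differential forms. Choose
$z_1,\dots,z_n\in\O_v$, with $z_1$ a uniformizer, whose differentials are a basis
of $\Omega_W$ at the generic point of $E$. Expand a form $\omega$ in the
exterior products of $dz_1/z_1,dz_2,\dots,dz_n$, and let $v(\omega)$ be the least
order of a coefficient. For $g\in K(X)^*$ we have
\begin{equation}\label{rules}
v(g\omega)=v(g)+v(\omega),\qquad
v(\omega\wedge\eta)\ge v(\omega)+v(\eta),\qquad
v(dg)\ge v(g).
\end{equation}
To see the last relation, write $g=uz_1^e$ with $u$ a unit, so that
$dg/g=e\,dz_1/z_1+du/u$. This also shows that $v(dg)=v(g)$ if $v(g)\ne0$.
If $\omega$ generates the canonical sheaf of $X$ at the generic point of the
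center, then $v(\omega)=A_X(E)$.

Now let $\Bbbk\subseteq L\subseteq K(X)$ be a subfield, and let
$x_1,\dots,x_s\in K(X)$ be algebraically independent over $L$. Choose a nonzero
form $\omega_0$ of top degree for $L/\Bbbk$, taking $\omega_0=1$ if $L=\Bbbk$. Put
$$
\omega_i=\omega_0\wedge dx_1\wedge\dots\wedge dx_i,\qquad
a_i=v(\omega_i)-v(\omega_{i-1}).
$$
The $\omega_i$ are nonzero, as the characteristic is zero. We call
$a_1,\dots,a_s$ the \emph{weights} of $x_1,\dots,x_s$ over $L$. By (\ref{rules}),
they do not depend on $\omega_0$, and $a_i\ge v(x_i)$. The weights of
$x_{j+1},\dots,x_s$ over $L(x_1,\dots,x_j)$ are $a_{j+1},\dots,a_s$.

\begin{eg}
On $\A^2$, let $v$ be monomial in the coordinates $x_1$ and $x_2-x_1$, with
values $1$ and $j\ge2$. Then $v(x_1)=v(x_2)=1$, while the weights of $x_1,x_2$
over $\Bbbk$ are $1,j$. Thus the coordinates do not have to be adapted to $v$.
\end{eg}

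\begin{proof}[Proof of Theorem~\ref{proj}]
Let $E$ have center $C$ and satisfy $A_X(E)\le cm$, where $m=v(V)$. In
particular $C\subseteq V$. Since $f(V)\ne Y$, the restriction of $v$ to $K(Y)$ is
nontrivial. Its residue field has transcendence degree at least
$(n-1)-(k-1)=\dim Y-1$ (see \cite[VI.6]{ZS}), so it is divisorial, by Zariski's
criterion \cite[Lemma~2.45]{KM}. We write it as $a_0\ord_G$, where $a_0>0$ and
$G$ is a prime divisor over $Y$ with center $f(C)$.

Let $\omega_0$ generate the canonical sheaf of $Y$ at the generic point of
$f(C)$, and put $b=v(\omega_0)$. At the generic point of $G$, the form $\omega_0$
is a unit times $t^{A_Y(G)}\frac{dt}{t}\wedge dy_2\wedge\dots\wedge dy_{\dim Y}$,
where $t$ is a uniformizer and the $y_i$ are regular. Hence (\ref{rules}) gives
$b\ge a_0A_Y(G)>0$.

Choose $x_1,\dots,x_{k-1}\in\O_{X,C}$ whose differentials are a basis of
$\Omega_{X/Y}$ at the generic point of $C$, and let $a_1,\dots,a_{k-1}$ be their
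weights over $K(Y)$. Then $\omega_{k-1}$ generates the canonical sheaf of $X$ at
that point, and so
$$
b+a_1+\dots+a_{k-1}=A_X(E)\le cm.
$$
We show in Theorem~\ref{order} that the $a_i$ are positive and that
$m^k/(a_1\cdots a_{k-1})\le\delta\,a_0\ord_G(f_*[V])$. Comparing arithmetic and
geometric means, we obtain
$$
a_0A_Y(G)\le b\le\frac{c^k}{k^k}\cdot\frac{m^k}{a_1\cdots a_{k-1}}
\le\frac{\delta c^k}{k^k}\,a_0\ord_G(f_*[V]).
$$
By the same theorem, the last inequality is strict if $\delta=k!$ and $k\ge2$.
Dividing by $a_0$ gives all the assertions.
\end{proof}

\section{Weights and lengths}

In this section we prove the estimate used above. We state it without assuming
$f$ smooth or proper, which will be convenient in the next section.

\begin{thm}\label{order}
Let $f:X\to Y$ be a dominant morphism of smooth varieties, with
$\dim X-\dim Y=k-1$. Let $V\subset X$ be a Cohen-Macaulay closed subscheme of
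pure codimension $k$, finite over $Y$. Suppose that $v=\ord_E$ has center
$C\subseteq V$, and put $m=v(V)$. If $x_1,\dots,x_{k-1}\in\O_{X,C}$ are
algebraically independent over $K(Y)$, then their weights $a_i$ over $K(Y)$ are
positive, and
\begin{equation}\label{CM}
v(f^*f_*[V])\ge\frac{m^k}{k!\,a_1\cdots a_{k-1}},
\end{equation}
with strict inequality when $k\ge2$. If $V$ is l.c.i., then
\begin{equation}\label{lci}
v(f^*f_*[V])\ge\frac{m^k}{a_1\cdots a_{k-1}}.
\end{equation}
\end{thm}

The main point is the following lemma. We order the monomials in
$x_1,\dots,x_s$ lexicographically, comparing first the exponents of $x_s$, then
those of $x_{s-1}$, and so on. The leading term of a polynomial is the one with
the largest monomial.

\begin{lem}\label{key}
Let $x_1,\dots,x_s$ have weights $a_1,\dots,a_s$ over $L$.
\begin{enumerate}
\item If $P\in L[x_1,\dots,x_i]$, then $v(\partial P/\partial x_i)\ge v(P)-a_i$.
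\item If $P\in L[x_1,\dots,x_s]$ has leading term $\lambda x^\alpha$, then
$v(P)\le v(\lambda)+\sum_ia_i\alpha_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\omega_0\wedge d\lambda=0$ for every $\lambda\in L$, we have
$$
\omega_{i-1}\wedge dP=\frac{\partial P}{\partial x_i}\,\omega_i ,
$$
and (1) follows from (\ref{rules}). For (2), differentiate $\alpha_s$ times with
respect to $x_s$. The result lies in $L[x_1,\dots,x_{s-1}]$. Differentiate it
$\alpha_{s-1}$ times with respect to $x_{s-1}$, and continue. We end with
$\alpha_1!\cdots\alpha_s!\,\lambda$, and (1) applies at every step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
We first express the left side of (\ref{CM}) as a length. Let
$S=\O_{Y,f(C)}$, and let $B$ be the stalk of $f_*\O_V$ at the generic point of
$f(C)$. This is a finite $S$-algebra, whose localizations at maximal ideals are
Cohen-Macaulay of dimension $\dim S-1$. So $B$ is a torsion $S$-module of depth
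$\dim S-1$. By the Auslander-Buchsbaum formula, it is the cokernel of a square
matrix $\Phi$.

Over a discrete valuation ring, the length of the cokernel of a square matrix
is the order of its determinant. Applied at the height one primes of $S$, this
says that $\det\Phi$ is a local equation of $f_*[V]$. We apply it also to the
discrete valuation ring $R=\O_v\cap K(Y)$, which contains $S$. If $t$ is a
uniformizer of $R$ and $a_0=v(t)$, we get
\begin{equation}\label{det}
v(f^*f_*[V])=a_0\cdot l_R(B\otimes_SR).
\end{equation}
The ring $\O_{V,C}\otimes_SR$ is a localization of the Artinian ring
$B\otimes_SR$, hence a quotient of it. It maps to $\O_v/\mm_v^m$, and its image
contains the image $M$ of $R[x_1,\dots,x_{k-1}]$. Therefore
$l_R(B\otimes_SR)\ge l_R(M)$.

Next we count monomials. For $\alpha\in\N^{k-1}$, let $M_{\le\alpha}$ and
$M_{<\alpha}$ be the $R$-submodules of $M$ generated by the monomials
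$\le x^\alpha$ and $<x^\alpha$, respectively. If $t^j$ annihilates the cyclic
module $M_{\le\alpha}/M_{<\alpha}$, then some polynomial with leading term
$t^jx^\alpha$ has order at least $m$. In that case Lemma~\ref{key} gives
$a_0j+\sum a_i\alpha_i\ge m$. So the length of this module is at least the number
of $j\ge0$ with $a_0j+\sum a_i\alpha_i<m$. Summing over $\alpha$, we find
$$
l_R(M)\ge\#(\Delta\cap\N^k),\qquad
\Delta=\{u\in\R_{\ge0}^k\mid a_0u_0+\dots+a_{k-1}u_{k-1}<m\}.
$$
Since $l_R(M)$ is finite and $m>0$, all the $a_i$ are positive. The cubes
$u+[0,1)^k$, for $u\in\Delta\cap\N^k$, cover $\Delta$. Hence
$$
\#(\Delta\cap\N^k)\ge{\rm vol}(\Delta)=\frac{m^k}{k!\,a_0a_1\cdots a_{k-1}},
$$
and together with (\ref{det}) this proves (\ref{CM}). Take
$u\in\Delta\cap\N^k$ with $\sum a_iu_i$ maximal, so that $\sum a_iu_i+a_0\ge m$.
If $k\ge2$, then $\sum a_i(u_i+1)>m$. The cube at $u$ then has a part of positive
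volume outside $\Delta$, and the inequality is strict.

Finally, suppose that $V$ is l.c.i., and let $V_j$ be defined by $I_V^j$. Each
$I_V^i/I_V^{i+1}$ is locally free over $\O_V$, of rank $\binom{i+k-1}{k-1}$. Thus
$V_j$ is Cohen-Macaulay and finite over $Y$, and
$[V_j]=\binom{j+k-1}{k}[V]$. Since $v(V_j)=jm$, inequality (\ref{CM}) for $V_j$
reads
$$
\binom{j+k-1}{k}\,v(f^*f_*[V])\ge\frac{j^km^k}{k!\,a_1\cdots a_{k-1}}.
$$
Letting $j\to\infty$, we obtain (\ref{lci}).
\end{proof}

Projecting to a line gives a lower bound for intersection numbers.

\begin{cor}\label{local}
Suppose that the center of $v$ is a closed point $p$. Let $a_1,\dots,a_n$ be the
weights over $\Bbbk$ of a regular system of parameters $x_1,\dots,x_n$ at $p$. If
$g_1,\dots,g_n$ generate an $\mm_p$-primary ideal, then
$$
l\big(\O_{X,p}/(g_1,\dots,g_n)\big)\ge\frac{v(g_1)\cdots v(g_n)}{a_1\cdots a_n}.
$$
\end{cor}

\begin{proof}
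The $g_i$ form a regular sequence, so replacing one of them by its $e$th power
multiplies both sides by $e$. We may therefore assume that they all have the
same order $m$. After shrinking $X$, they define a subscheme $V$ supported at
$p$, and $x_1$ defines a morphism $f:X\to\A^1$. If $l$ is the length of $V$, then
$v(f^*f_*[V])=l\,v(x_1)=l\,v(dx_1)=la_1$. Now (\ref{lci}) gives
$la_1\ge m^n/(a_2\cdots a_n)$.
\end{proof}

\section{Application to Fano hypersurfaces}

A Fano manifold of Picard number one is \emph{birationally superrigid} if every
birational map from it to a Mori fiber space is an isomorphism. We now prove
Theorem~\ref{rigid-intro}. Its first case, $N=4$, is the theorem of Iskovskikh
and Manin \cite{IM}. The range was extended to $N=5$ by Pukhlikov \cite{Pu1}, to
$N\le8$ by Cheltsov \cite{Ch}, to $N\le12$ in \cite{DEM1}, and to all $N$ in
\cite{dF}.

Let $X\subset\P^N$ be a smooth hypersurface of degree $N\ge4$. The Noether-Fano
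inequality (see \cite{Co1} or \cite{dF}) says that if $X$ is not birationally
superrigid, then there are a linear system $\H\subseteq|\O_X(r)|$ without fixed
components, with $r\ge1$, and a prime divisor $E$ over $X$, such that
\begin{equation}\label{NF}
\ord_E(D)>r\,(A_X(E)-1)\quad\text{for every }D\in\H.
\end{equation}
It is therefore enough to prove the following.

\begin{thm}\label{rigid}
On a smooth hypersurface $X\subset\P^N$ of degree $N\ge4$, there are no $\H$ and
$E$ as in (\ref{NF}).
\end{thm}

We write $e_qZ$ for the multiplicity of a scheme $Z$ at a point $q$. As in the
earlier proofs, we need Pukhlikov's bound \cite[Proposition~5]{Pu2}. For the form
stated here, which has no restriction on $\dim X$, see
\cite[Proposition~2.1]{Su}, and also \cite{Ko2}.

\begin{prop}\label{mult}
Let $X\subset\P^N$ be a smooth hypersurface, and let $D,D'\in|\O_X(r)|$ have no
common component. Then $e_qD\le r$ outside a finite set, and
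$e_q(D\cap D')\le r^2$ outside a closed set of dimension at most one.
\end{prop}

We also need a classical property of general projections. It concerns one point
at a time, so no analysis of multiple point loci is required.

\begin{lem}\label{chow}
Let $Z\subset\A^N$ be a Cohen-Macaulay closed subscheme of pure dimension $d$,
with $0<d<N$. For a general tuple $x=(x_1,\dots,x_{d+1})$ of linear forms, the
map $x:Z\to\A^{d+1}$ is finite, and $x_*[Z]$ is defined by a polynomial
$P_x(x_1,\dots,x_{d+1})$ of degree at most $\deg\overline Z$. Moreover, given
$q\in Z$ with $e_qZ=e$, there is a dense set of such tuples for which
$\partial^eP_x/\partial x_{d+1}^e$ does not vanish at $q$.
\end{lem}

\begin{proof}
General forms $x_1,\dots,x_d$ have no common zero on $\overline Z\setminus Z$,
where $\overline Z\subset\P^N$ is the closure. Then $(x_1,\dots,x_d)$ and $x$
extend to finite linear projections of $\overline Z$, under which $Z$ is the
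inverse image of affine space. Such projections preserve the degree of a cycle,
and the first assertion follows.

Since $Z$ is Cohen-Macaulay, $B=\O(Z)$ is locally free over
$S=\Bbbk[x_1,\dots,x_d]$. Let $T$ act on $B$ as $x_{d+1}$. As an $S[T]$-module,
$B$ is the cokernel of $T-x_{d+1}$ acting on $B[T]$. As in the proof of
Theorem~\ref{order}, the determinant of this map is an equation of $x_*[Z]$. So
we may take for $P_x$ the characteristic polynomial of $x_{d+1}$ on $B$. If $F$
is the fiber of $Z\to\A^d$ through $q$, it follows that
$$
P_x\big(x_1(q),\dots,x_d(q),T\big)=
\prod_{q'\in F}\big(T-x_{d+1}(q')\big)^{l(\O_{F,q'})}.
$$
For general $x_1,\dots,x_d$, the functions $x_i-x_i(q)$ generate a reduction of
the maximal ideal of the Cohen-Macaulay ring $\O_{Z,q}$, and so $l(\O_{F,q})=e$
(see \cite[Theorems~14.13, 14.14 and 17.11]{Ma}). A general $x_{d+1}$ then
separates $q$ from the other points of $F$, so that $x_{d+1}(q)$ is a root of
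multiplicity exactly $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Suppose that $\H$ and $E$ exist. Put $n=N-1$ and $v=\ord_E$, and let $D,D'$ be
general members of $\H$. The pair $(X,\frac1rD)$ is canonical near every point
where $e_qD\le r$ (see \cite[3.14.1]{Ko1}; this follows by induction on blow-ups
with smooth centers). By (\ref{NF}) and Proposition~\ref{mult}, the center of $E$
is therefore a point $p$.

We work in an affine chart $\A^N$ with origin $p$. In it, let $h,h'$ be
equations for $D,D'$ of degree at most $r$, and let $Z=D\cap D'\cap\A^N$. This is
a complete intersection of dimension $n-2$, with $\deg\overline Z\le Nr^2$. Put
$m=v(Z)=\min\{v(h),v(h')\}$.

Consider $n$-tuples $x=(x_1,\dots,x_n)$ of linear forms on $\A^N$. For each $i$,
the order $v(dx_1\wedge\dots\wedge dx_i)\ge0$ takes its least value on a dense
open set of tuples, since the differential forms of larger order make up a
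vector space. Hence there is a dense open set $U$ of tuples which are regular
systems of parameters of $X$ at $p$, and which all have the same weights
$a_1,\dots,a_n$ over $\Bbbk$. We have $a_i\ge v(x_i)\ge1$ and $\sum a_i=A_X(E)$.
Set
$$
s=a_2+\dots+a_{n-1},
$$
and note that $s\ge a_{n-1}$, as $n\ge3$. By (\ref{NF}) we have $m>r(s+a_n)$,
hence
\begin{equation}\label{four}
m^2/a_n>4r^2s.
\end{equation}

After shrinking $U$, Lemma~\ref{chow} gives for each $x\in U$ an equation $P_x$,
of degree at most $Nr^2$, for the push-forward of $[Z]$ under
$(x_1,\dots,x_{n-1}):X\cap\A^N\to\A^{n-1}$. We apply (\ref{lci}) to this map,
with $k=2$. As $x_n$ has weight $a_n$, we get $v(P_x)\ge m^2/a_n>4r^2s$.
Lemma~\ref{key}(1) now gives
\begin{equation}\label{three}
v\big(\partial^eP_x/\partial x_{n-1}^e\big)>4r^2s-ea_{n-1}\ge3r^2s
\qquad\text{for }0\le e\le r^2.
\end{equation}

Let $\Lambda$ be the vector space of polynomials on $\A^N$ of degree at most
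$Nr^2$ whose restriction to $X$ has order at least $3r^2s$ along $E$. They all
vanish at $p$. If $q\in Z$ and $e_qZ\le r^2$, then by Lemma~\ref{chow} and
(\ref{three}), a suitable $x\in U$ gives an element of $\Lambda$ which does not
vanish at $q$. By Proposition~\ref{mult}, the common zero locus of $\Lambda$ on
$Z$ thus has dimension at most one.

For a general $x\in U$, the set $Z\cap\{x_1=0\}$ therefore has dimension $n-3$
and contains only finitely many common zeros of $\Lambda$. General elements
$g_1,\dots,g_{n-3}$ of $\Lambda$ cut it down to a finite set (none are needed if
$n=3$). So
$$
l=l\big(\O_{X,p}/(h,h',x_1,g_1,\dots,g_{n-3})\big)
$$
is finite. Counting the equation of $X$, it is the multiplicity of an isolated
solution of $N$ equations in $\A^N$. By B\'ezout's theorem
\cite[Theorem~12.3]{Fu}, it is at most the product of their degrees:
$$
l\le N\cdot r^2\cdot(Nr^2)^{n-3}=(Nr^2)^{n-2}.
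$$
On the other hand, Corollary~\ref{local}, inequality (\ref{four}) and the
comparison of arithmetic and geometric means give
$$
l\ge\frac{m^2\,a_1\,(3r^2s)^{n-3}}{a_1\cdots a_n}
>\frac43\cdot\frac{(3r^2s)^{n-2}}{a_2\cdots a_{n-1}}
\ge\frac43\,\big(3(n-2)r^2\big)^{n-2}.
$$
Since $n-2=N-3$, we conclude that
$$
N^{N-3}>\tfrac43\,(3N-9)^{N-3}.
$$
For $N=4$ this says $4>4$, and for $N\ge5$ it fails because $3N-9\ge N$. This
contradiction proves the theorem.
\end{proof}

\end{document}
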